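# Finitary Constructive Concurrent Dynamic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constructive Concurrent Dynamic Logic (CCDL) describes what partial information about a machine guarantees about its concurrent programs. Wijesekera and Nerode gave it an infinitary proof system and left a finitary one, based on induction, to later work. We solve the propositional form of this problem for the compositional Kripke semantics. We provide:

1. a sound and complete calculus with finitely many axiom schemes and rules, covering both modalities, arbitrary tests, concurrency, and iteration;
2. the same completeness theorem over every intermediate logic, with transfer of Kripke completeness, the finite model property, and decidability from that logic;
3. admissibility of the infinitary rules and, over intuitionistic logic, EXPTIME-completeness and the Disjunction Property.

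## 1 Introduction

Propositional Dynamic Logic (PDL) is useful largely because induction suffices for reasoning about its loops: every valid formula has a finite proof [9]. Constructive dynamic logics add the requirement that a proof of a choice determines which alternative to take. One would like the same guarantee of finite proofs for them.

Wijesekera and Nerode [17] introduced CCDL, an intuitionistic form of Peleg's concurrent dynamic logic [14]. Their complete tableaux are infinitely branching, and they identify a finitary system based on induction as the next task. To our knowledge, no complete finitary system has been given for the propositional logic, even without concurrency.

The difficulty is the diamond. Constructively, ⟨a⟩φ requires a successor satisfying φ after *every* increase of information. The classical completeness proof collapses the canonical model to a finite one, where every set of states has a defining formula and can serve as a loop invariant. Collapsing an intuitionistic model also creates new increases of information. Each is a new obligation for the diamond, and the induction rule need not account for it.

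We keep the information order intact and coarsen only the transitions. The resulting model can be infinite, but each atomic modality takes only finitely many values on definable sets, and those values are definable. Every loop therefore stabilizes after finitely many iterations at a definable invariant. Because the order is untouched, the argument works over every intermediate logic.

Our scope is propositional. Section 4 interprets compound programs by composing predicate transformers, which validates the usual reduction laws. We do not treat the first-order language of [17], or semantics that first compose transition relations and then quantify over information only once.

## 2 Related Work

*Concurrent Dynamic Logics.* Peleg [14] introduced the classical logic. Goldblatt [8] studied its axiomatization with independent box and diamond. Van Benthem, Bezhanishvili, and Enqvist [2] axiomatized a classical dynamic logic whose modalities constrain both all outcomes of a run and individual outcomes. Our box with a superscript serves a similar purpose. The use of a definable fixed point as an induction invariant is due to Kozen and Parikh [9], and also underlies completeness of dual-free Game Logic [13].

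*Constructive Dynamic Logics.* Constructive versions of PDL go back to Leivant [10] and Nishimura [11]. Celani [4] treated a fragment with boxes and iteration, and Degen and Werner [6] studied existence properties. We use Wijesekera's atomic modalities [16]. Our selectors adapt his device of pairing a theory with information about its successors. For tests, choice, and repetition we use the constructive readings found in Constructive Game Logic [3].

*Constructive Fixed Points.* Afshari et al. [1] give a complete cyclic calculus for a diamond-free master modality. Pacheco [12] develops game semantics for a constructive μ-calculus. Santiago-Fernández et al. [15] obtain EXPTIME-completeness for semantically defined constructive master-modality logics by translation into classical logic. Our complexity bound uses that established method. Our main contributions are the completeness and transfer theorems, which such a translation does not supply.

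## 3 Syntax

Fix countably many variables p and atomic programs a.

**Definition 1 (Programs and formulas).**

$$\alpha,\beta ::= a \mid ?\varphi \mid \alpha;\beta \mid \alpha\cup\beta \mid \alpha\cap\beta \mid \alpha^*$$

$$\varphi,\psi ::= p \mid \bot \mid \varphi\wedge\psi \mid \varphi\vee\psi \mid \varphi\to\psi \mid \langle\alpha\rangle\varphi \mid [\alpha]^\psi\varphi$$

We define ¬, ⊤, and ↔ as usual, and write $[\alpha]\varphi$ for $[\alpha]^\top\varphi$.

The program α∩β forks into two threads, each of which runs the rest of the program. The diamond says that some run ends with every thread satisfying φ. The box says that a thread ends in φ whenever the other threads can be completed to states satisfying ψ. The superscript has no effect on programs without ∩.

### 3.1 Example Programs

*Tree traversal.* If l and r move to the children of a node, then ⟨(l∩r)\*⟩p says that a parallel descent can reach p on every branch.

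*Failing siblings.* Suppose a leads to a state satisfying p, while b leads only to a state refuting p. Then (a∩b);?p has no run, so [(a∩b);?p]⊥ holds. However, [a∩b][?p]⊥ fails. The superscript gives a correct law for sequencing by remembering that the sibling must also pass the test.

## 4 Semantics

**Definition 2 (Models).** A *model* consists of a preorder (W,≤), a relation $R_a\subseteq W\times W$ for each a, and an upward-closed set V(p) for each p. For upward-closed X and Y, put

$$\begin{aligned}
X\Rightarrow Y&=\{w\mid \forall v\ge w\ (v\in X\text{ implies }v\in Y)\},\\
\Diamond_aX&=\{w\mid \forall v\ge w\ \exists u\ (vR_au\text{ and }u\in X)\},\\
\Box_aX&=\{w\mid \forall v\ge w\ \forall u\ (vR_au\text{ implies }u\in X)\}.
\end{aligned}$$

No interaction between ≤ and $R_a$ is assumed.

**Definition 3 (Formula and program semantics).** Variables denote V(p), and ⊥, ∧, ∨, → denote ∅, ∩, ∪, ⇒. Further,

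$$⟦\langle\alpha\rangle\varphi⟧=D_\alpha⟦\varphi⟧,\qquad ⟦[\alpha]^\psi\varphi⟧=B_\alpha^{⟦\psi⟧}⟦\varphi⟧,$$

where the operators on upward-closed sets are as follows.

| γ | $D_\gamma X$ | $B_\gamma^C X$ |
|---|---|---|
| $a$ | $\Diamond_aX$ | $\Box_aX$ |
| $?\chi$ | $⟦\chi⟧\cap X$ | $⟦\chi⟧\Rightarrow X$ |
| $\alpha;\beta$ | $D_\alpha D_\beta X$ | $B_\alpha^{D_\beta C}B_\beta^CX$ |
| $\alpha\cup\beta$ | $D_\alpha X\cup D_\beta X$ | $B_\alpha^CX\cap B_\beta^CX$ |
| $\alpha\cap\beta$ | $D_\alpha X\cap D_\beta X$ | $(D_\beta C\Rightarrow B_\alpha^CX)\cap(D_\alpha C\Rightarrow B_\beta^CX)$ |
| $\alpha^*$ | $\mu Y.\ X\cup D_\alpha Y$ | $\nu Y.\ X\cap B_\alpha^{D_{\alpha^*}C}Y$ |

All operators are monotone in X, so the fixed points exist. A formula *holds* in a model if it denotes W.

An *intermediate logic* L is a consistent extension of intuitionistic propositional logic IPC that is closed under substitution and modus ponens. An *L-model* is a model in which all CCDL instances of theorems of L hold. Every model is an IPC-model, and every model whose preorder validates L is an L-model.

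### 4.1 Classical Runs

When ≤ is equality, we recover Peleg's runs. Write $w\leadsto_\alpha U$ if α has a run from w with set of final states U:

- An atomic run ends in {u}, where $wR_au$. A successful test ends in {w}.
- A run of α∪β is a run of either program.
- A run of α∩β ends in the union of the final states of a run of each.
- A run of α;β ends in $\bigcup_{u\in U}V_u$, where $w\leadsto_\alpha U$ and $u\leadsto_\beta V_u$ for all u∈U.
- The runs of α\* form the least relation containing those of ?⊤ and closed under prefixing by α.

**Lemma 1 (Classical agreement).** Suppose ≤ is equality.

1. $w\in D_\alpha X$ iff $w\leadsto_\alpha U$ for some U⊆X.
2. $w\in B_\alpha^C(C\Rightarrow X)$ iff every U⊆C with $w\leadsto_\alpha U$ satisfies U⊆X.

In particular, [α]φ says that all threads of all runs end in φ.

*Proof.* Both claims are by induction on α. In (1), only iteration is not immediate. The states with a run of α\* into X form a pre-fixed point of $Y\mapsto X\cup D_\alpha Y$. By induction on runs, they belong to every pre-fixed point.

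For (2), let $M_\alpha^CX$ be the set described on the right. Atomic programs, tests, ∪, and ∩ follow directly, using (1). By (1),

$$M_\alpha^CX=(D_\alpha C\Rightarrow M_\alpha^CX).\tag{1}$$

A run of α;β inside C but not inside X consists of an α-run inside $D_\beta C$, followed by β-runs inside C of which at least one is not inside X. Thus $M_{\alpha;\beta}^CX=M_\alpha^{D_\beta C}M_\beta^CX$. Equation (1) and the inductive hypotheses settle sequencing.

For iteration, put $E=D_{\alpha^*}C$, $M=M_{\alpha^*}^CX$, and $Y=B_{\alpha^*}^C(C\Rightarrow X)$. The sequencing argument gives $M=(C\Rightarrow X)\cap B_\alpha^EM$, so M⊆Y.

Conversely, we show by induction on runs that an α\*-run from w∈Y inside C is inside X. For the trivial run, use Y⊆(C⇒X). Otherwise its first α-run ends in some U⊆E. Since
$$w\in B_\alpha^EY\subseteq B_\alpha^E(E\Rightarrow Y)=M_\alpha^EY,$$
we have U⊆Y, and the inductive hypothesis applies to the remaining runs. ∎

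## 5 Proof Calculus

The calculus CCDL(L) contains all instances of theorems of L, modus ponens, and the following axioms and rules. We write ⊢ for provability.

*Atomic programs.* From φ infer [a]φ. The axioms are:

$$\begin{gathered}
[a](\varphi\to\chi)\to([a]\varphi\to[a]\chi),\qquad
[a](\varphi\to\chi)\to(\langle a\rangle\varphi\to\langle a\rangle\chi),\\
\neg\langle a\rangle\bot,\qquad [a]^\psi\varphi\leftrightarrow[a]\varphi.
\end{gathered}$$

*Reduction axioms.*

$$\begin{aligned}
\langle?\chi\rangle\varphi&\leftrightarrow\chi\wedge\varphi
&[?\chi]^\psi\varphi&\leftrightarrow(\chi\to\varphi)\\
\langle\alpha;\beta\rangle\varphi&\leftrightarrow\langle\alpha\rangle\langle\beta\rangle\varphi
&[\alpha;\beta]^\psi\varphi&\leftrightarrow[\alpha]^{\langle\beta\rangle\psi}[\beta]^\psi\varphi\\
\langle\alpha\cup\beta\rangle\varphi&\leftrightarrow\langle\alpha\rangle\varphi\vee\langle\beta\rangle\varphi
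&[\alpha\cup\beta]^\psi\varphi&\leftrightarrow[\alpha]^\psi\varphi\wedge[\beta]^\psi\varphi\\
\langle\alpha\cap\beta\rangle\varphi&\leftrightarrow\langle\alpha\rangle\varphi\wedge\langle\beta\rangle\varphi
&[\alpha\cap\beta]^\psi\varphi&\leftrightarrow(\langle\beta\rangle\psi\to[\alpha]^\psi\varphi)\wedge(\langle\alpha\rangle\psi\to[\beta]^\psi\varphi)
\end{aligned}$$

*Unfolding axioms and induction rules.*

$$\varphi\vee\langle\alpha\rangle\langle\alpha^*\rangle\varphi\to\langle\alpha^*\rangle\varphi
\qquad\qquad
[\alpha^*]^\psi\varphi\to\varphi\wedge[\alpha]^{\langle\alpha^*\rangle\psi}[\alpha^*]^\psi\varphi$$

$$\frac{\varphi\vee\langle\alpha\rangle\chi\to\chi}{\langle\alpha^*\rangle\varphi\to\chi}
\qquad\qquad
\frac{\chi\to\varphi\wedge[\alpha]^{\langle\alpha^*\rangle\psi}\chi}{\chi\to[\alpha^*]^\psi\varphi}$$

If L is finitely axiomatized, as IPC is, there are finitely many schemes. Deleting ∩ and all superscripts gives a calculus for constructive PDL. The proofs below apply to it with the same deletions.

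## 6 Theory: Soundness

**Theorem 1 (Soundness).** Every theorem of CCDL(L) holds in every L-model.

*Proof.* Instances of L hold by definition, and modus ponens preserves holding. We have $\Box_aW=W$, and $\Diamond_a\emptyset=\emptyset$ by reflexivity of ≤. If $w\in\Box_a(X\Rightarrow Y)$ and $w\le vR_au$, then u∈X implies u∈Y. This gives both distribution axioms. The superscript axiom and the reduction axioms restate Definition 3. The unfolding axioms hold because loops denote fixed points, and the induction rules because those fixed points are respectively least and greatest. ∎

## 7 Theory: Completeness

We first construct models in which all loops have definable invariants. We then apply the construction to the prime theories of the calculus.

### 7.1 Closed Sets

We adapt the closure of Fischer and Ladner [7].

**Definition 4 (Closure).** A set Σ is *closed* if it contains both arguments of each of its conjunctions, disjunctions, and implications, and satisfies the following conditions. Here ∘ is ∪ or ∩.

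| If Σ contains | then it contains |
|---|---|
| $\langle\alpha\rangle\theta$ | $\theta$ |
| $\langle?\chi\rangle\theta$ | $\chi$ |
| $\langle\alpha;\beta\rangle\theta$ | $\langle\alpha\rangle\langle\beta\rangle\theta$ |
| $\langle\alpha\circ\beta\rangle\theta$ | $\langle\alpha\rangle\theta,\ \langle\beta\rangle\theta$ |
| $\langle\alpha^*\rangle\theta$ | $\langle\alpha\rangle\langle\alpha^*\rangle\theta$ |
| $[\alpha]^\psi\theta$ | $\theta,\ \langle\alpha\rangle\psi$ |
| $[\alpha;\beta]^\psi\theta$ | $[\alpha]^{\langle\beta\rangle\psi}[\beta]^\psi\theta$ |
| $[\alpha\circ\beta]^\psi\theta$ | $[\alpha]^\psi\theta,\ [\beta]^\psi\theta$ |
| $[\alpha^*]^\psi\theta$ | $[\alpha]^{\langle\alpha^*\rangle\psi}[\alpha^*]^\psi\theta$ |

By induction on programs, a closed set contains the tests and superscripts of its modal formulas.

**Lemma 2 (Finite closure).** Every formula belongs to a finite closed set, which can be computed.

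*Proof.* By induction on α, we find a finite set F(α,θ) containing ⟨α⟩θ such that one closure step from it leads only to its own members, to θ, or to tests of α. Besides ⟨α⟩θ itself, include

- F(β,⟨γ⟩θ) and F(γ,θ) if α=β;γ,
- F(β,θ) and F(γ,θ) if α=β∘γ,
- F(β,⟨α⟩θ) if α=β\*.

For $[\alpha]^\psi\theta$, use the corresponding recursion along the last three rows and include F(α,ψ) at each call. This gives a finite set from which one step leads only to its own members, θ, ψ, or tests. Conclude by induction on the length of the formula. ∎

### 7.2 Models with Coarse Transitions

Regard every variable and every formula beginning with a modality as a propositional atom. A *base* K is an intuitionistic Kripke model for these atoms, with order ⊑. Write K⊨θ if all its points force θ.

Fix a finite closed Σ. The *type* of a point k is tp(k)={θ∈Σ | k⊩θ}. For Γ⊆Σ, put

$$\sigma_\Gamma=\bigwedge\Gamma\to\bigvee(\Sigma\setminus\Gamma),\qquad
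\delta_a(\Gamma)=\bigwedge\{\theta\mid [a]^\psi\theta\in\Gamma\text{ for some }\psi\}.$$

The Kripke clause for implication gives

$$k\Vdash\sigma_\Gamma\quad\text{iff}\quad\text{no }k'\sqsupseteq k\text{ has type }\Gamma.\tag{2}$$

A *selector* for Γ is either the symbol • or a formula ⟨a⟩η∈Σ∖Γ with a atomic. It names a diamond that is to fail. Put $\eta_a(s)=\eta$ if s=⟨a⟩η, and $\eta_a(s)=\bot$ for every other selector.

**Definition 5 (Coarse model).** The worlds of $M_\Sigma(K)$ are the pairs (k,s) with s a selector for tp(k). Put

$$\begin{aligned}
(k,s)\le(l,t)&\iff k\sqsubseteq l,\\
(k,s)\,R_a\,(l,t)&\iff l\Vdash\delta_a(\mathrm{tp}(k))\text{ and }l\nVdash\eta_a(s).
\end{aligned}$$

Write $|\theta|=\{(k,s)\mid k\Vdash\theta\}$, and set V(p)=|p|. Sets of the form |θ| are *definable*.

Every point has the selector •. The order therefore only replaces each point by a nonempty finite cluster, and |·| commutes with the propositional connectives.

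**Lemma 3 (One step).** For every formula θ,

$$\begin{aligned}
\Diamond_a|\theta|&=\Big|\bigwedge\{\sigma_\Gamma\mid K\models\delta_a(\Gamma)\wedge\theta\to\eta_a(s)\text{ for some selector }s\text{ for }\Gamma\}\Big|,\\
\Box_a|\theta|&=\Big|\bigwedge\{\sigma_\Gamma\mid K\not\models\delta_a(\Gamma)\to\theta\}\Big|.
\end{aligned}$$

*Proof.* Let k have type Γ. The world (k,s) has no successor in |θ| exactly when $K\models\delta_a(\Gamma)\wedge\theta\to\eta_a(s)$.

Some world over k has a successor outside |θ| exactly when (k,•) does, since its successors include those of every (k,s). This happens exactly when $K\not\models\delta_a(\Gamma)\to\theta$.

Each modality requires that its kind of failure occur nowhere above the current world. Apply (2). ∎

**Lemma 4 (Definability).** In $M_\Sigma(K)$, interpret the tests of α by any definable sets. If X and C are definable, so are $D_\alpha X$ and $B_\alpha^CX$. If α is a loop, iteration from ∅, respectively W, reaches its fixed point in finitely many steps.

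*Proof.* Let 𝓔 be the finite family of intersections of sets $|\sigma_\Gamma|$. By Lemma 3, the atomic modalities send all definable sets into 𝓔.

For diamonds, let 𝓕 be generated under ∪ and ∩ by ∅, X, 𝓔, and the test sets. It is a finite family of definable sets. By induction on the subprograms γ of α, the operator $D_\gamma$ maps 𝓕 into 𝓕. In the loop case, the iterates form an increasing sequence in 𝓕. They stabilize, and the stable value is the least fixed point.

For boxes, unfolding Definition 3 assigns one superscript to each occurrence of a subprogram. These superscripts do not depend on the argument X. They arise from C by diamond operators and so are definable. Hence only finitely many sets occur on the left of ⇒, and all are definable. Let 𝓖 consist of their finite intersections, including W.

Let 𝓕′ consist of the finite intersections of sets G⇒Z, where G∈𝓖 and Z∈𝓔∪{X}. This is a finite family of definable sets containing W, X, and 𝓔. It is closed under ∩. It is also closed under G⇒(·) for G∈𝓖, because implication distributes over intersections and

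$$G\Rightarrow(G'\Rightarrow Z)=(G\cap G')\Rightarrow Z.$$

The same induction, now with decreasing iterates, shows that each box operator in the unfolding maps 𝓕′ into 𝓕′. ∎

**Lemma 5 (Evaluation).** There is one algorithm that, given Σ, any formula φ, and an oracle for K⊨(·), halts with a formula χ such that ⟦φ⟧=|χ| in $M_\Sigma(K)$. If K validates all instances of L, then $M_\Sigma(K)$ is an L-model.

*Proof.* Follow Definition 3, representing sets by formulas. Evaluate tests recursively and atomic modalities by Lemma 3. At a loop, compute successive iterates $\chi_n$ until the oracle confirms $\chi_n\leftrightarrow\chi_{n+1}$. Lemma 4 ensures termination.

For τ∈L, an instance $\tau(\varphi_1,\dots,\varphi_n)$ denotes $|\tau(\chi_1,\dots,\chi_n)|$, where $⟦\varphi_i⟧=|\chi_i|$. Under the hypothesis on K, this is W. ∎

### 7.3 The Canonical Base

A *prime theory* contains all theorems of CCDL(L), is closed under modus ponens, omits ⊥, and contains a disjunct of each of its disjunctions. Let $K_c$ consist of the prime theories ordered by inclusion, each forcing the atoms it contains. The standard intuitionistic prime extension argument [5] gives

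$$P\Vdash\theta\iff\theta\in P,\qquad K_c\models\theta\iff{}\vdash\theta.$$

For the rest of this section we work in $M_\Sigma(K_c)$. Thus

$$|\theta|\subseteq|\theta'|\iff{}\vdash\theta\to\theta'.\tag{3}$$

**Lemma 6 (Atomic programs).** For all θ and ψ,

$$|\langle a\rangle\theta|\subseteq\Diamond_a|\theta|,\qquad \Box_a|\theta|\subseteq|[a]^\psi\theta|.$$

Each inclusion is an equality if its modal formula belongs to Σ.

*Proof.* For a prime theory P, write $\delta_P=\delta_a(\mathrm{tp}(P))$. Superscripts on [a] can be dropped, and [a] preserves finite conjunctions, so $[a]\delta_P\in P$.

Let ⟨a⟩θ∈P⊆Q, and let s be a selector for tp(Q). If (Q,s) had no successor in |θ|, then $\vdash\delta_Q\to(\theta\to\eta_a(s))$. Necessitation and the two distribution axioms would put $\langle a\rangle\eta_a(s)$ in Q. That formula is either s, which Q omits, or ⟨a⟩⊥, which is refutable. This proves the first inclusion.

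If $(P,s)\in\Box_a|\theta|$, then all successors of (P,•) lie in |θ|. Hence $\vdash\delta_P\to\theta$, and $[a]^\psi\theta\in P$.

For the converses, suppose first that ⟨a⟩θ∈Σ∖P. The world (P,⟨a⟩θ) lies above every (P,s) and has no successor in |θ|. Suppose next that $[a]^\psi\theta\in\Sigma\cap P$. Then θ is a conjunct of $\delta_Q$ for every Q⊇P, so every world over P is in $\Box_a|\theta|$. ∎

Let $\hat D$ and $\hat B$ be the operators of Definition 3 with each test ?χ interpreted by |χ|. Lemma 4 applies to them.

**Lemma 7 (Diamonds).** For all α and θ, $|\langle\alpha\rangle\theta|\subseteq\hat D_\alpha|\theta|$. Equality holds if ⟨α⟩θ∈Σ.

*Proof.* Induct on the program, for all θ simultaneously. Atomic programs are Lemma 6. Tests, ∪, and ∩ follow from their reduction axioms and the inductive hypotheses. For sequencing,

$$|\langle\alpha;\beta\rangle\theta|=|\langle\alpha\rangle\langle\beta\rangle\theta|
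\subseteq\hat D_\alpha|\langle\beta\rangle\theta|
\subseteq\hat D_\alpha\hat D_\beta|\theta|.$$

If ⟨α;β⟩θ∈Σ, closure makes both inclusions equalities.

For iteration, Lemma 4 gives a formula χ with $|\chi|=\hat D_{\alpha^*}|\theta|$. The inductive hypothesis, applied to χ, yields

$$|\theta\vee\langle\alpha\rangle\chi|\subseteq|\theta|\cup\hat D_\alpha|\chi|=|\chi|.$$

By (3) and the induction rule, ⊢⟨α\*⟩θ→χ. This is the required inclusion.

If ⟨α\*⟩θ∈Σ, put $Z=|\langle\alpha^*\rangle\theta|$. Closure, the inductive hypothesis, and unfolding give

$$|\theta|\cup\hat D_\alpha Z=|\theta\vee\langle\alpha\rangle\langle\alpha^*\rangle\theta|\subseteq Z.$$

So Z contains the least fixed point. ∎

**Lemma 8 (Boxes).** If ⟨α⟩ψ∈Σ, then $\hat B_\alpha^{|\psi|}|\theta|\subseteq|[\alpha]^\psi\theta|$ for every θ. Equality holds if $[\alpha]^\psi\theta\in\Sigma$.

*Proof.* Induct on the program, for all ψ and θ simultaneously. Atomic programs are Lemma 6. Tests and ∪ follow from their axioms and the inductive hypotheses. For ∩, closure and Lemma 7 identify $\hat D_\alpha|\psi|$ with |⟨α⟩ψ| and $\hat D_\beta|\psi|$ with |⟨β⟩ψ|. The axiom and the inductive hypotheses then apply.

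For sequencing, closure gives ⟨β⟩ψ∈Σ and ⟨α⟩⟨β⟩ψ∈Σ. By Lemma 7 and the inductive hypotheses,

$$\hat B_{\alpha;\beta}^{|\psi|}|\theta|
=\hat B_\alpha^{|\langle\beta\rangle\psi|}\hat B_\beta^{|\psi|}|\theta|
\subseteq\hat B_\alpha^{|\langle\beta\rangle\psi|}|[\beta]^\psi\theta|
\subseteq|[\alpha]^{\langle\beta\rangle\psi}[\beta]^\psi\theta|.$$

The last set is $|[\alpha;\beta]^\psi\theta|$. If that formula is in Σ, both inclusions are equalities.

For iteration, put ψ′=⟨α\*⟩ψ. Then ⟨α⟩ψ′∈Σ and $\hat D_{\alpha^*}|\psi|=|\psi'|$. By Lemma 4, choose χ with $|\chi|=\hat B_{\alpha^*}^{|\psi|}|\theta|$. We obtain

$$|\chi|=|\theta|\cap\hat B_\alpha^{|\psi'|}|\chi|\subseteq|\theta\wedge[\alpha]^{\psi'}\chi|.$$

By (3) and the induction rule, $\vdash\chi\to[\alpha^*]^\psi\theta$.

If $[\alpha^*]^\psi\theta\in\Sigma$, put $Z=|[\alpha^*]^\psi\theta|$. Unfolding, closure, and the inductive hypothesis give $Z\subseteq|\theta|\cap\hat B_\alpha^{|\psi'|}Z$. So Z is contained in the greatest fixed point. ∎

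**Theorem 2 (Completeness).** For every intermediate logic L, a formula is provable in CCDL(L) iff it holds in all L-models.

*Proof.* One direction is Theorem 1. For the other, suppose ⊬φ and choose a finite closed Σ containing φ. By Lemma 5, $M_\Sigma(K_c)$ is an L-model.

We show ⟦θ⟧=|θ| for θ∈Σ by induction on length. The propositional cases are immediate. In a modal formula, the postcondition, superscript, and tests are shorter members of Σ. By the inductive hypothesis, D and B agree with $\hat D$ and $\hat B$ on its program. Lemmas 7 and 8 finish the induction.

Some prime theory omits φ, so ⟦φ⟧≠W. ∎

## 8 Theory: Decidability

The evaluation algorithm asks only finitely many questions about its base. We can therefore replace the canonical base by any other that gives the same answers.

**Theorem 3 (Transfer).** Let L be an intermediate logic.

1. If L is Kripke complete, CCDL(L) is complete for models whose preorders validate L.
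2. If L has the finite model property, finite such models suffice.
3. CCDL(L) is conservative over L and has the same Turing degree. In particular, it is decidable iff L is.

*Proof.* Suppose ⊬φ, and let Σ be its closure. Run Lemma 5 on $K_c$, obtaining χ, and add χ as a final query. Its answer is negative by the proof of Theorem 2.

Let Θ be the conjunction of the positively answered queries, and let $\nu_1,\dots,\nu_r$ be the others. Then ⊢Θ and $\nvdash\nu_i$. Consequently, $\Theta\to\nu_i$, read as a propositional formula, is not in L.

Let K be any base that validates Θ and refutes every $\nu_i$. It causes exactly the same run of the algorithm, so ⟦φ⟧=|χ|≠W in $M_\Sigma(K)$.

For (1), choose for each i a model on an L-frame with a point forcing Θ but not $\nu_i$. Restrict it to the points above that point, and let K be the disjoint union of these r models. Generated subframes, disjoint unions, and replacement of points by clusters preserve validity of L. Thus $M_\Sigma(K)$ is the required countermodel. For (2), choose the r models finite.

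For (3), given any formula Θ, let $K_\Theta$ be the base of propositional prime L-theories containing Θ. Then

$$K_\Theta\models\nu\iff(\Theta\to\nu)\in L.$$

By Lemma 5, $M_\Sigma(K_\Theta)$ is an L-model, and an oracle for L decides whether it refutes φ. If it does, then ⊬φ by soundness. If ⊬φ, the Θ constructed above yields such a refutation. Hence the non-theorems are enumerable relative to L. So are the theorems, by enumerating proofs, and therefore CCDL(L) is decidable relative to L.

Finally, a propositional formula outside L fails in $K_\top$ and hence in its coarse models. This proves conservativity and reduces L to CCDL(L). ∎

**Theorem 4 (Complexity).** Provability in CCDL(IPC) is EXPTIME-complete.

*Proof.* For the upper bound, we use that satisfiability in the classical modal μ-calculus is decidable in time $2^{\mathrm{poly}(m)}$, where m is the number of distinct subformulas. This follows from its translation to alternating parity automata and their nonemptiness test [18].

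Take a fresh action e and write ■A for νZ.(A∧[e]Z). Translate p as ■p, implication as ■(¬A∨B), $\Diamond_aA$ as ■⟨a⟩A, and $\Box_aA$ as ■[a]A. Translate the remaining clauses of Definition 3 literally, with fresh bound variables and shared arguments. Antecedents of implications are closed formulas, so bound variables occur positively.

A classical structure determines a model by taking ≤ to be the reflexive-transitive closure of e and V(p) to be the extension of ■p. Every model arises this way. Fixed-point iteration stays within the upward-closed sets, so the translation preserves truth.

Each subformula of the input is translated once. A diamond over α adds O(|α|) distinct subformulas, and a box adds O(|α|²). Validity is therefore in EXPTIME, and Theorem 2 identifies it with provability.

For the lower bound, validity in test-free classical PDL is EXPTIME-hard [7]. Write an input φ using only variables, ⊥, →, and boxes. Let u be a nonempty union of atomic programs including all those in φ. Let ε be the conjunction of θ∨¬θ over the subformulas θ of φ. We claim that φ is classically valid iff [u\*]ε→φ holds in all models.

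For right to left, take ≤ to be equality. Conversely, suppose some w satisfies [u\*]ε but not φ. Define $vS_av'$ to mean $v\le v''R_av'$ for some v″. On upward-closed sets, boxes over sequential test-free programs are the classical boxes for these relations. Thus ε holds at every world reachable from w along them. At those worlds every antecedent in φ is decided, so the implications in φ behave classically. By induction on subformulas, the reachable worlds form a classical countermodel to φ. ∎

## 9 Theory: Constructivity

We now compare induction with infinitary reasoning and verify that proofs determine choices. Put $\alpha^{(0)}=?\top$ and $\alpha^{(n+1)}=?\top\cup(\alpha;\alpha^{(n)})$.

**Theorem 5 (Infinitary rules).** For every L, adding the following rules to CCDL(L) yields no new theorems:

$$\frac{\langle\alpha^{(n)}\rangle\varphi\to\chi\quad\text{for all }n}{\langle\alpha^*\rangle\varphi\to\chi}
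\qquad\qquad
\frac{\chi\to[\alpha^{(n)}]\varphi\quad\text{for all }n}{\chi\to[\alpha^*]\varphi}$$

*Proof.* Induction on programs gives $D_\alpha\emptyset=\emptyset$ and $B_\alpha^CW=W$. Also $D_{\alpha^{(n)}}W=D_{\alpha^*}W=W$. Hence $D_{\alpha^{(n)}}X$ and $B^W_{\alpha^{(n)}}X$ are the (n+1)-st iterates of the respective fixed-point operators.

If a conclusion is unprovable, it fails in a coarse L-model by the proof of Theorem 2. By Lemmas 4 and 5, its loop equals a finite iterate in that model. Some premise therefore fails there and is unprovable. The theorems are thus closed under both rules. ∎

**Theorem 6 (Disjunction Property).** If CCDL(IPC) proves φ∨ψ, then it proves φ or it proves ψ.

*Proof.* Otherwise, Theorem 2 gives a countermodel to each. Take their disjoint union and add a new least world, with no transitions and no true variables.

Each original model is closed under ≤ and all $R_a$. Restriction to it commutes with ⇒, both atomic modalities, and arbitrary unions and intersections. It therefore commutes with every stage of a fixed-point iteration, so truth in the original models is unchanged. By persistence, the new world satisfies neither φ nor ψ, contradicting Theorem 1. ∎

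## 10 Conclusion and Future Work

For propositional CCDL with compositional Kripke semantics, induction proves every valid formula, and the infinitary loop rules add nothing. Over any intermediate logic, adding these programs preserves Kripke completeness, the finite model property, and decidability. All of these results come from one construction, which makes loop invariants definable while retaining the information order.

Two extensions remain. The first is relative completeness for first-order CCDL. The second is the dual operator of Game Logic. It places atomic boxes inside least fixed points, where the argument of Lemma 7 would need the reverse of the box inclusion in Lemma 6 for formulas outside Σ.
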